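\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ball}{\mathbb{B}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\inprod}[2]{\langle #1,#2\rangle}
\newcommand{\Par}[1]{\left(#1\right)}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\prox}{prox}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator*{\argmin}{argmin}

\title{Stationary Points in Stochastic Convex Optimization:\\
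Sample Complexity from Localization and Its Converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many samples are needed to find a point at which a convex, $\beta$-smooth
population loss has gradient norm at most $\eps$. The learner sees every sample function in
full, sample gradients have variance $\sigma^2$, and a minimizer lies within distance $D$.
For $\kappa=\beta D/\eps$, the bounds $\Omega(\frac{\sigma^2}{\eps^2})$ and
$O(\frac{\sigma^2}{\eps^2}\log^3\kappa)$ of \cite{FSSSSW19} leave open whether smoothness
affects the sample complexity at all. We prove that it does:
$\Omega(\frac{\sigma^2}{\eps^2}\cdot\frac{\log\kappa}{\log\log\kappa})$ samples are necessary.
When $\sigma\le\eps/\log\kappa$, we determine the sample complexity up to constants, as
$\Theta(1+\frac{\log\kappa}{\log(\eps/\sigma)})$. The upper bound comes from population-level
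localization \cite{ALT24}. The lower bound comes from a convex loss that forces every learner
to go through rounds resembling the phases of such a scheme.

The same argument resolves the Bayesian adaptive data analysis problem of \cite{Eld16} over
unrestricted finite domains. A deterministic analyst who knows nothing about the distribution
can defeat every mechanism holding $n$ samples with $O(n^2)$ statistical queries. This is
optimal up to logarithmic factors and needs no computational assumption.
\end{abstract}

\section{Introduction}\label{sec:intro}

In stochastic convex optimization (SCO), a learner draws $n$ samples from a distribution
$\calP$. Each sample $s$ specifies a convex function $f(\cdot;s)$ on $\R^d$, and the object of
interest is the population loss
\[F(x):=\E_{s\sim\calP}[f(x;s)].\]
We consider the task of finding an approximate \emph{stationary point}, that is, a point $\hat x$
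with $\E\norm{\nabla F(\hat x)}\le\eps$. This is the relevant guarantee when $F$ is a dual
objective whose gradient measures constraint violation, or when $\nabla F(x)=0$ is a system of
moment conditions.

For Lipschitz losses, the number of samples needed to reach a small function value depends on
neither the dimension nor the smoothness. The corresponding question for gradients was studied
in \cite{FSSSSW19}, which distinguishes two models. In the \emph{local} model, a sample yields one
stochastic gradient. In the \emph{global} model, the learner receives the whole function
$f(\cdot;s)$ and may process it without limit, so only statistical difficulty remains. Suppose
that $F$ is $\beta$-smooth, that it has a minimizer of norm at most $D$, and that sample gradients
have variance at most $\sigma^2$. Put $\kappa:=\beta D/\eps$. For $\sigma\ge\eps$, the
dimension-free sample complexity $n^\star$ in the global model was shown to satisfy
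\begin{equation}\label{eq:known}
\frac{\sigma^2}{\eps^2}\ \lesssim\ n^\star\ \lesssim\ \frac{\sigma^2}{\eps^2}\cdot\log^3\kappa .
\end{equation}

The two sides of \eqref{eq:known} describe different situations. If the left side is correct,
then finding a stationary point is as easy as estimating one mean, however ill-conditioned the
problem is. The right side instead reflects an algorithm that works through $\log\kappa$ distance
scales and spends new samples on each. In the local model a factor of $\log\kappa$ is
unavoidable, by a reduction from noisy binary search \cite{FSSSSW19}. That argument does not
reach the global model, where one sample can be inspected at every scale. The question is
therefore whether some learner can safely reuse its samples across scales.

\subsection{Our contributions}

We show that no learner can, and hence that the left side of \eqref{eq:known} is not the right
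rate. Our upper bounds use the \emph{population-level localization} framework, introduced by
Asi, Liu and Tian \cite{ALT24} for private SCO with heavy tails. It approximates the minimizers of
a sequence of regularized population losses. Each subproblem is determined by the previous answer,
and the regularization grows geometrically, so later phases barely disturb earlier ones. Our hard
instance has a similar structure.

\paragraph{Small gradients via localization (Section~\ref{sec:upper}).}
We observe that the errors made in different phases of localization enter the gradient norm through
the sum of their squares. Theorem~\ref{thm:upper} deduces
$n^\star=O(\frac{\sigma^2}{\eps^2}\log^2\kappa)$ for $\sigma\ge\eps$. It also gives a smaller bound
when the noise is low, by increasing the regularization faster.

\paragraph{Adaptive data analysis with a public analyst (Section~\ref{sec:ada}).}
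The phases of localization are adaptive queries to $\calP$, chosen by a rule that the learner knows.
To show that they require new samples, we need a lower bound for adaptive data analysis in which the
analyst has no secrets. The attacks of \cite{HU14,SU15} do not qualify, since their analyst knows
$\calP$ and holds keys hidden from the mechanism. Whether adaptivity remains hard without this
asymmetry is the problem posed in \cite{Eld16}.

Theorem~\ref{thm:ada} shows that it does. We give a deterministic analyst, known to the mechanism in
advance, that defeats every mechanism using $O(n^2)$ statistical queries. Since $n^2/\mathrm{polylog}(n)$
queries can be answered to constant accuracy \cite{DFHPRR15,BNSSSU16}, this is nearly tight. The
analyst makes the mechanism itself locate the population value of a fingerprinting score. The
distribution is designed so that a sample whose score is far from the reported location contains no
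information about later queries.

\paragraph{Lower bounds for stationary points (Section~\ref{sec:lower}).}
Proposition~\ref{prop:encode} is a converse to localization. It encodes any deterministic analyst in a
convex loss, with geometrically increasing regularization from one round to the next, so that
approximate stationary points yield accurate transcripts. Combined with our analyst, it gives
Theorem~\ref{thm:lower}. Together, Theorems~\ref{thm:upper} and~\ref{thm:lower} show that
\begin{align}
\frac{\sigma^2}{\eps^2}\cdot\frac{\log\kappa}{\log\log\kappa}\ \lesssim\ n^\star\ &\lesssim\
\frac{\sigma^2}{\eps^2}\cdot\log^2\kappa &&\text{if }\sigma\ge\eps,\label{eq:high}\\
n^\star\ &\asymp\ 1+\frac{\log\kappa}{\log(\eps/\sigma)}&&\text{if }\sigma\le\frac{\eps}{\log\kappa}.\label{eq:low}
\end{align}
Thus the dependence on $\kappa$ is polylogarithmic and cannot be removed. By \eqref{eq:low} it
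persists even when one sample estimates each gradient far more accurately than required, and in that
regime localization is optimal.

We leave two points unresolved. We do not determine the exponent of $\log\kappa$ in \eqref{eq:high},
which lies between $1$ and $2$. Also, our instances are large: the lower bound in \eqref{eq:high} uses
dimension $\exp(\mathrm{polylog}\,\kappa)$, and a sample in Theorem~\ref{thm:ada} has $2^{O(n^2)}$ bits.

\subsection{Prior work}\label{ssec:related}

The closest work on stationary points is \cite{FSSSSW19}. Its upper bound extends the recursive
regularization method of \cite{All18}, which retains the regularizers of all earlier phases. We keep
only the latest one, as in \cite{ALT24}. Related schemes for function values appear in
\cite{FKT20,DDXZ21}. Stationary points of stochastic convex problems were also studied recently in
\cite{ADS26}, by means of random tilts. To our knowledge that work measures complexity by dimension
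rather than smoothness, and we make no claim to improve on its dependence on the dimension.

In Bayesian adaptive data analysis, \cite{Eld16} showed that a large family of natural mechanisms fails
after roughly $n^4$ queries. For analysts with no knowledge of $\calP$, \cite{NST23} proved a quadratic
bound against computationally efficient mechanisms, under public-key assumptions. That paper also
showed that attacks with the structure of the earlier ones imply public-key cryptography. Our attack
lies outside that class, as our analyst never learns the true answer to the query on which the mechanism
fails.

Our correlation argument is a form of fingerprinting \cite{Tar08,BUV14}. Tracking cumulative scores is
the idea behind interactive fingerprinting codes \cite{SU15}, and the identity for Beta priors in
Lemma~\ref{lem:finger} is in the spirit of \cite{SU17}. The new ingredient is an erasure rule that depends
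only on the sample and the transcript, and so reveals nothing more about $\calP$. Finally, the Lipschitz
extension in Lemma~\ref{lem:lip} is a classical device from convex analysis.

\section{Preliminaries}

\paragraph{General notation.} We write $[n]=\{1,\dots,n\}$, $\norm{\cdot}$ for the Euclidean norm, and
$\ball(B)$ for the centered ball of radius $B$. The function $\sign$ acts coordinatewise, with
$\sign(0)=1$. For a random vector $X$, we set $\Var[X]:=\E\norm{X-\E X}^2$. A function is $\beta$-smooth
if its gradient is $\beta$-Lipschitz. Asymptotic notation hides universal constants only. For convex $f$
and $\lambda>0$, let
\[\prox^f_\lambda(x):=\argmin_{y}\Big\{f(y)+\frac\lambda2\norm{y-x}^2\Big\}.\]
If $f$ is differentiable and $y=\prox^f_\lambda(x)$, then $\nabla f(y)=\lambda(x-y)$.

\paragraph{Stationary points.} We work in the following setting.

\begin{assumption}\label{ass:main}
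Every $f(\cdot;s):\R^d\to\R$ is convex and differentiable. The population loss $F$ is $\beta$-smooth and
has a minimizer $x^\star$ with $\norm{x^\star}\le D$. For every $x\in\R^d$, we have
$\E[\nabla f(x;s)]=\nabla F(x)$ and $\Var[\nabla f(x;s)]\le\sigma^2$.
\end{assumption}

\begin{definition}[Sample complexity]
For $\sigma,\eps>0$, let $n^\star$ be the least positive integer $n$ with the following property. In every
dimension, some randomized algorithm maps $n$ i.i.d.\ sample functions to a point $\hat x$ such that
$\E\norm{\nabla F(\hat x)}\le\eps$ whenever Assumption~\ref{ass:main} holds.
\end{definition}

Replacing $f(x;s)$ by $cf(x/c;s)$ preserves the gradient values and the product $\beta D$. Hence $n^\star$
depends only on $\sigma/\eps$ and $\kappa=\beta D/\eps$. We assume throughout that $\kappa$ exceeds a large
enough universal constant.

We use the following standard comparison of empirical and population minimizers (cf.\ \cite{FSSSSW19}).

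\begin{lemma}\label{lem:prox}
Under Assumption~\ref{ass:main}, let $\hat F$ be the average of $b$ i.i.d.\ sample functions. For fixed $x$
and $\lambda>0$,
\[\E\norm{\prox^{\hat F}_\lambda(x)-\prox^F_\lambda(x)}^2\le\frac{\sigma^2}{b\lambda^2}.\]
\end{lemma}
\begin{proof}
Let $y=\prox^F_\lambda(x)$. The function $\hat F+\frac\lambda2\norm{\cdot-x}^2$ is $\lambda$-strongly convex,
and its gradient at $y$ is $\nabla\hat F(y)-\nabla F(y)$. Its minimizer is therefore within
$\frac1\lambda\norm{\nabla\hat F(y)-\nabla F(y)}$ of $y$. The claim follows because $y$ is deterministic.
\end{proof}

\paragraph{Analysts.} We describe adaptive queries by the following definition.

\begin{definition}[Analyst]\label{def:analyst}
An \emph{analyst} of depth $\Lambda$, width $m$ and range $B$, over a finite set $\calS$, assigns a query
$q_v:\calS\to\ball(B)\subset\R^m$ to every sequence $v$ of fewer than $\Lambda$ vectors in $\R^m$. A
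\emph{transcript} is a sequence $z=(z_1,\dots,z_\Lambda)$ of such vectors. Given $\calP$, we write
$\bar q_v:=\E_{s\sim\calP}[q_v(s)]$, and define the error of a transcript and the variance of the analyst by
\[\err(z):=\sum_{l\in[\Lambda]}\norm{z_l-\bar q_{z_{<l}}}^2,\qquad
V:=\sup_z\sum_{l\in[\Lambda]}\Var_{s\sim\calP}[q_{z_{<l}}(s)].\]
\end{definition}

An analyst is deterministic and does not depend on $\calP$. A \emph{mechanism} is any randomized map from $n$
samples to a transcript. In our lower bounds $\calP$ is drawn from a prior, and the mechanism may depend on
both the prior and the analyst.

\section{Small Gradients via Population-Level Localization}\label{sec:upper}

In this section, we prove our upper bounds. Algorithm~\ref{alg:loc} is the scheme of \cite{ALT24} with an
adjustable growth factor $\theta$, and with empirical risk minimization as the subproblem solver.

\begin{algorithm}[ht]
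\caption{$\mathsf{Localize}(\lambda_1,\theta,I,b)$}\label{alg:loc}
\DontPrintSemicolon
\textbf{Input:} Regularization $\lambda_1>0$, growth factor $\theta\ge2$, phase count $I$, batch size $b$\;
$x_0\gets0$\;
\For{$i\in[I]$}{
$\lambda_i\gets\lambda_1\theta^{i-1}$, and $\hat F_i\gets$ the average of $b$ new sample functions\;
$x_i\gets\prox^{\hat F_i}_{\lambda_i}(x_{i-1})$\;
}
\textbf{Return:} $x_I$\;
\end{algorithm}

We follow the gradients at the population minimizers $x_i^\star:=\prox^F_{\lambda_i}(x_{i-1})$.

\begin{lemma}\label{lem:squares}
Let $g_i:=\nabla F(x_i^\star)$ and $e_i:=\lambda_i(x_i-x_i^\star)$. Then for all $i\in[I-1]$,
\[\norm{g_{i+1}}^2\le\norm{g_i}^2+\theta^2\norm{e_i}^2.\]
\end{lemma}
\begin{proof}
Since $g_{i+1}=\lambda_{i+1}(x_i-x^\star_{i+1})$, we have
$\lambda_{i+1}(x^\star_{i+1}-x^\star_i)=\theta e_i-g_{i+1}$. Monotonicity of $\nabla F$ gives
$\inprod{g_{i+1}-g_i}{\theta e_i-g_{i+1}}\ge0$. This says that $g_{i+1}$ lies in the ball having the segment
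$[g_i,\theta e_i]$ as a diameter. By the parallelogram law,
\[\norm{g_{i+1}}\le\tfrac12\norm{g_i+\theta e_i}+\tfrac12\norm{g_i-\theta e_i}
\le\sqrt{\norm{g_i}^2+\theta^2\norm{e_i}^2}.\qedhere\]
\end{proof}

\begin{theorem}\label{thm:upper}
If $\sigma\ge\eps$, then $n^\star=O(\frac{\sigma^2}{\eps^2}\log^2\kappa)$. If $\sigma\le\eps/\log\kappa$, then
$n^\star=O(1+\frac{\log\kappa}{\log(\eps/\sigma)})$.
\end{theorem}
\begin{proof}
Run Algorithm~\ref{alg:loc} with
\[\lambda_1=\frac{\eps}{2D},\qquad I=1+\lceil\log_\theta(2\kappa)\rceil,\qquad
b=\Big\lceil\frac{4I\theta^2\sigma^2}{\eps^2}\Big\rceil.\]
Comparing the first regularized objective at $x_1^\star$ and at $x^\star$ shows $\norm{x_1^\star}\le D$, so
$\norm{g_1}\le\frac\eps2$. Lemma~\ref{lem:prox}, applied conditionally on $x_{i-1}$, gives
$\E\norm{e_i}^2\le\sigma^2/b$. Since $\lambda_I\ge\beta$, we have $\norm{\nabla F(x_I)}\le\norm{g_I}+\norm{e_I}$.
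Lemma~\ref{lem:squares} now yields
\[\E\norm{\nabla F(x_I)}^2\le\frac{\eps^2}2+\frac{2I\theta^2\sigma^2}{b}\le\eps^2.\]
The algorithm uses $Ib$ samples. Taking $\theta=2$ proves the first claim. For the second, take
$\theta=2\sqrt{\eps/\sigma}$, so that $b=\lceil16I\sigma/\eps\rceil=O(1)$.
\end{proof}

\section{Adaptive Data Analysis with a Public Analyst}\label{sec:ada}

In this section, we construct analysts that no mechanism can answer. Section~\ref{ssec:prior} defines the prior
and proves a correlation inequality for it. Section~\ref{ssec:scalar} applies the inequality to statistical
queries. Section~\ref{ssec:vector} gives a variant with few rounds and small variance, which we need for
stationary points.

\subsection{A distribution with erased entries}\label{ssec:prior}

Fix positive integers $L,m,r$ with $T:=Lm\ge3$, and a window size $w>0$. A \emph{history} is a sequence
\[h=((u_1,c_1),\dots,(u_l,c_l)),\qquad u_j\in\{\pm1\}^m,\quad c_j\in\{-m,\dots,m\},\quad 0\le l\le L.\]
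We write $|h|=l$ for its length and $h_j$ for its prefix of length $j$. It is \emph{full} if $|h|=L$.

The prior draws independent uniform vectors $p_h\in[-1,1]^m$, one for each history with $|h|<L$. Given $p$, a
sample is generated as follows. First draw vectors $y_h\in[-1,1]^m$ for $|h|<L$. All their coordinates are
independent, and $y_{h,j}$ is the average of $r$ independent signs of mean $p_{h,j}$. Define the sample score,
the population score and the reported center by
\[Z_h:=\sum_{j\le|h|}\inprod{u_j}{y_{h_{j-1}}},\qquad M_h:=\sum_{j\le|h|}\inprod{u_j}{p_{h_{j-1}}},\qquad
\mu_h:=\sum_{j\le|h|}c_j.\]
Let $\Delta_h:=\max_{0\le j\le|h|}|Z_{h_j}-\mu_{h_j}|$. The sample is \emph{live} at $h$ if $\Delta_h\le3w$. The
sample itself is the table $s=(s_h)_{|h|<L}$, where $s_h=y_h$ if it is live at $h$, and $s_h=\bot$ otherwise. This
defines a distribution $\calP$ on a finite set $\calS$ that does not depend on $p$. Whether a sample is live at $h$
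can be read from its entries at the proper prefixes of $h$.

We call $h$ \emph{centered} if $|\mu_{h_j}-M_{h_j}|\le w$ for all $j\le|h|$. For fixed $p$ and $h$, the sequence
$Z_{h_j}-M_{h_j}$ is a martingale with variance at most $T$. The maximal inequalities of Kolmogorov and Doob give,
for $t>0$,
\begin{equation}\label{eq:max}
\Pr\Big[\max_{j}|Z_{h_j}-M_{h_j}|\ge t\Big]\le\frac T{t^2},\qquad
\E\Big[\max_j|Z_{h_j}-M_{h_j}|^2\Big]\le4T.
\end{equation}
Thus for $w\gg\sqrt T$, most of the population is live at a centered history. In contrast, the next lemma shows that
signs correlated with $p$ must raise the scores of the mechanism's own live samples.

\begin{lemma}\label{lem:finger}
Draw $p$ from the prior and $n$ samples from $\calP$. Suppose a randomized rule maps the samples to a full history $h$
and a set $Q\subseteq[L]$. Write $p_l:=p_{h_{l-1}}$, let $S_l\subseteq[n]$ index the samples that are live at $h_{l-1}$,
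and let $y^i_l$ be the entry of sample $i\in S_l$ there. With probability at least $\frac34$, both of the following hold:
\begin{align}
\sum_{l\in[L]}\norm{p_l}_1&\ge\frac T{40},\label{eq:mass}\\
\frac2r\sum_{l\in Q}\inprod{u_l}{p_l}&\le\sum_{l\in Q}\sum_{i\in S_l}\inprod{u_l}{y^i_l-p_l}+4\sqrt{(n+2)T}.\label{eq:corr}
\end{align}
\end{lemma}
\begin{proof}
For a fixed full history, the left side of \eqref{eq:mass} is a sum of $T$ independent uniform variables on $[0,1]$.
It is below $T/40$ with probability at most $(T/40)^T/T!\le(e/40)^T$. There are $(2^m(2m+1))^L\le6^T$ full histories.
So \eqref{eq:mass} holds for all of them, except with probability $(6e/40)^T\le\frac1{10}$.

For \eqref{eq:corr}, we compute the posterior. Reveal the entries of a sample in order of increasing length. Whether an
entry is erased is determined by the entries already revealed, and an entry that is not erased has the law of a new draw
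of $y_h$. The likelihood of a sample is therefore the product of the likelihoods of its unerased entries.

It follows that, given the samples, all coordinates of $p$ are independent. Consider one coordinate $p_\circ$ that is
observed in $k\le n$ samples, with values $y^1,\dots,y^k$. It has a uniform prior and $rk$ observed signs, so
$\frac{1+p_\circ}2$ has a Beta posterior with parameters summing to $rk+2$. Thus $p_\circ$ has posterior mean
$\hat p=\frac{r}{rk+2}\sum_iy^i$ and posterior variance at most $\frac1{rk+3}$. Consequently,
\[\sum_{i\in[k]}(y^i-p_\circ)-\frac2rp_\circ=\Big(k+\frac2r\Big)(\hat p-p_\circ)\]
has posterior mean zero and posterior variance at most $\frac{rk+2}{r^2}\le n+2$.

Condition on the samples and on the randomness of the rule. This fixes $h$, $Q$ and all $S_l$. The quantity
\[\sum_{l\in Q}\Big\langle u_l,\ \sum_{i\in S_l}(y^i_l-p_l)-\frac2rp_l\Big\rangle\]
is then a signed sum of at most $T$ independent variables of the form above. By Chebyshev's inequality, \eqref{eq:corr}
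fails with probability at most $\frac1{16}$. A union bound completes the proof.
\end{proof}

\subsection{Statistical queries}\label{ssec:scalar}

\begin{theorem}\label{thm:ada}
For every $n\ge1$, there are a finite set $\calS$, a prior over distributions on $\calS$, and a deterministic analyst asking
$O(n^2)$ queries $q:\calS\to[-1,1]$, with the following property. Every mechanism with $n$ samples answers some query with
error greater than $\frac1{400}$, with probability at least $\frac34$. The mechanism may know the prior and the analyst, and
may be computationally unbounded.
\end{theorem}
\begin{proof}
Take $m=r=1$, $L=T=10^7n^2$ and $w=20\sqrt T$. At history $h$, the analyst asks the two queries
\[q(s)=y_h\cdot\mathbf 1\{s\text{ is live at }h\},\qquad
q'(s)=\sign(Z_h-\mu_h)\cdot\mathbf 1\{s\text{ is live at }h\}.\]
Both are functions of the table $s$. The analyst lets $u$ and $c$ be the signs of the two answers and appends $(u,c)$ to $h$.
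Suppose that all answers have error at most $\frac1{400}$. We show that \eqref{eq:mass} and \eqref{eq:corr}, with $Q=[L]$,
cannot both hold.

We first show by induction that the history stays centered. Let $h$ be centered and put $\delta=M_h-\mu_h$. The next value of
this difference is $\delta+up_h-c$, which lies in $[-w,w]$ if $|\delta|\le w-2$. Suppose instead that $\delta>w-2\ge\frac w2$.
By \eqref{eq:max}, a sample from $\calP$ is not live at $h$ with probability at most $\frac1{1600}$, and has $Z_h\le\mu_h$ with
probability at most $\frac1{100}$. Hence $\E q'>0.9$, so $c=1$ and the next value lies in $[\delta-2,\delta]\subseteq[-w,w]$. The
case $\delta<-(w-2)$ is symmetric.

At a centered history, $\E q=p_h\Pr[s\text{ is live at }h]$, so the first answer is within $\frac1{200}$ of $p_h$. Therefore
$up_h\ge|p_h|-\frac1{100}$, and \eqref{eq:mass} gives $\sum_lu_lp_l\ge\frac{3T}{200}$.

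For each sample $i$, the rounds with $i\in S_l$ form an initial segment $\{1,\dots,j\}$. This sample contributes
$Z^i_{h_j}-M_{h_j}$ to the right side of \eqref{eq:corr}. It is live at the centered history $h_{j-1}$, so its contribution is
at most $3w+w+2$. Now \eqref{eq:corr} implies
\[0.03\,T\le n(80\sqrt T+2)+4\sqrt{(n+2)T}\le90\,n\sqrt T,\]
which is false for $T=10^7n^2$. The theorem follows from Lemma~\ref{lem:finger}.
\end{proof}

\subsection{Few rounds and small variance}\label{ssec:vector}

For our application, the depth must be $O(n)$, and the mechanism is only required to have small total squared error. We
therefore ask many coordinates in each round. We also soften the indicator of being live, so that the variance is small at every
history, including those that are not centered.

\begin{proposition}\label{prop:analyst}
Let $\gamma:=\frac1{500}$. For all integers $n,r\ge1$, there are a prior and an analyst of depth $200n$, with width and range
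$(2nr)^{O(1)}$, such that the following hold. The analyst has variance $V\le10/r$ under every $\calP$ drawn from the prior. Every
mechanism with $n$ samples outputs a transcript with $\err(z)>\gamma^2$ with probability at least $\frac34$.
\end{proposition}
\begin{proof}
We use the prior of Section~\ref{ssec:prior} with
\[L=100n,\qquad J=L^4r,\qquad m=J^5,\qquad w=J^4,\qquad\text{so that}\qquad\frac T{w^2}=\frac L{J^3}.\]
Let $\omega_h:=\min\{1,\max\{0,3-\Delta_h/w\}\}$. This weight vanishes if the sample is not live at $h$, and it is independent
of $y_h$ given $p$. At history $h$, the analyst proceeds in two steps.
\begin{enumerate}
\item It asks $q(s)=\omega_hy_h/\sqrt T$, receives an answer $\zeta$, and sets $u=\sign(\zeta)$.
\item It asks $q'(s)=\frac Lw\omega_h\inprod u{y_h}$, receives an answer $\zeta'$, and lets $c$ be an integer in $[-m,m]$ nearest to
$\frac wL\zeta'$.
\end{enumerate}
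It then appends $(u,c)$ to $h$. The scalar query is placed in the first coordinate of $\R^m$, and the other coordinates of its answer
are ignored. The depth is $2L$ and the range is $LJ$.

\emph{Variance.} Replacing every $Z_{h_j}$ by $M_{h_j}$ turns $\omega_h$ into a constant, and changes it by at most
$\max_j|Z_{h_j}-M_{h_j}|/w$. So $\Var[\omega_h]\le4L/J^3$ by \eqref{eq:max}. For a scalar $Y$ independent of $\omega_h$, we have
$\Var[\omega_hY]\le\Var[Y]+(\E Y)^2\Var[\omega_h]$. Summing over the two kinds of queries,
\[V\le\Par{\frac1r+\frac{4L}{J^3}}+\frac{L^3}{w^2}\Par{m+\frac{4Lm^2}{J^3}}
=\frac5r+\frac{4L+L^3}{J^3}\le\frac{10}r.\]

\emph{Hardness.} Let $h$ be the full history produced by the transcript. Let $Q$ be the set of rounds $l$ such that each of the $n$
samples that is live at $h_{l-1}$ is also live at $h_l$. Both $h$ and $Q$ are determined by the samples and the transcript. By
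Lemma~\ref{lem:finger}, it suffices to derive a contradiction from $\err(z)\le\gamma^2$, \eqref{eq:mass} and \eqref{eq:corr}.

If $h_{l-1}$ is centered, then $1-\E\omega_{h_{l-1}}\le L/J^3$ by \eqref{eq:max}. In that case
\[|c_l-\inprod{u_l}{p_l}|\le\frac{\gamma w}L+\frac{mL}{J^3}+\frac12\le\frac wL.\]
By induction, $|\mu_{h_l}-M_{h_l}|\le lw/L$ for all $l$, so $h$ is centered. The answers $\zeta_1,\dots,\zeta_L$ have $T$ coordinates
in total, so the Cauchy--Schwarz inequality gives
\[\sum_{l\in[L]}\norm{\sqrt T\zeta_l-p_l}_1\le\gamma T+\frac{TL}{J^3}\le\frac T{400}.\]
Since $\inprod{u_l}{p_l}\ge\norm{p_l}_1-2\norm{\sqrt T\zeta_l-p_l}_1$, we get $\sum_l\inprod{u_l}{p_l}\ge\frac T{50}$ from
\eqref{eq:mass}. A sample stops being live at most once, so at most $n$ rounds lie outside $Q$. Hence
\[\sum_{l\in Q}\inprod{u_l}{p_l}\ge\frac T{50}-nm=\frac T{100}.\]

The set $Q$ is a union of at most $n+1$ intervals, and $S_l$ is constant on each. Over one interval, the contribution of a live sample
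$i$ to \eqref{eq:corr} telescopes to a difference of two values of $Z^i-M$. Both values are taken at centered histories where the sample
is live, so the contribution is at most $8w$. Therefore \eqref{eq:corr} implies
\[\frac{L^5w}{50}=\frac T{50r}\le8n(n+1)w+4\sqrt{(n+2)T}\le L^2w.\]
This is false, since $L\ge100$.
\end{proof}

\section{Lower Bounds for Stationary Points}\label{sec:lower}

In this section, we turn the analyst of Proposition~\ref{prop:analyst} into a convex loss. Section~\ref{ssec:helper} constructs a smooth
rounding map. Section~\ref{ssec:encode} uses it to encode an arbitrary analyst, and Section~\ref{ssec:main} proves Theorem~\ref{thm:lower}.

\subsection{Helper maps}\label{ssec:helper}

Fix $m\ge1$, $B\ge1$ and $\eta\in(0,1)$. Fix also a smooth function $\chi:\R\to[0,1]$ that equals $1$ on $(-\infty,1]$ and $0$ on
$[4,\infty)$. For $R>0$, define $\psi:\R^m\to\R^m$ by
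\[\psi(\alpha):=\chi(\norm\alpha^2/R^2)\,\alpha.\]
Then $\norm{\psi}\le2R$. In operator norm, $\norm{\psi'}\le C_0$ and $\norm{\psi''}\le C_0/R$ for a universal constant $C_0\ge1$. We set
$R:=12C_0B$.

Let $\calZ\subset\ball(B)$ be an $\eta$-net of $\ball(B)$ with $2\le|\calZ|\le(3B/\eta)^m$, and let $\tau:=\eta^2/\log|\calZ|$. Define a unit
vector $\phi(\alpha)\in\R^{\calZ}$, with positive entries, by
\[\phi_z(\alpha)^2\ \propto\ \exp\Par{-\norm{z-\psi(\alpha)}^2/\tau}.\]
Finally, for $t>0$ and $a\in\R^m$, put
\[\Psi(t,a):=t^2\psi(a/t),\qquad\Phi(t,a):=t\,\phi(a/t).\]
Note that $\norm{\Phi(t,a)}=t$. Below, dots denote derivatives along a line with direction $(\dot t,\dot a)$.

\begin{lemma}\label{lem:helper}
There are $A,N\ge1$, both at most $(2mB/\eta)^{O(1)}$, such that for all $t>0$ and all $a$,
\begin{gather}
B\norm{\partial_t\Psi}\le\frac A2t,\qquad B\norm{\ddot\Psi}\le\frac A2\dot t^2+\frac14\norm{\dot a}^2,\label{eq:Psi}\\
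\max\big\{\norm{\dot\Phi}^2,\ t\norm{\ddot\Phi}\big\}\le N(\dot t^2+\norm{\dot a}^2).\label{eq:Phi}
\end{gather}
Moreover, for all $\alpha\in\R^m$ and $\bar q\in\ball(B)$,
\begin{equation}\label{eq:round}
\sum_{z\in\calZ}\phi_z(\alpha)^2\norm{z-\bar q}^2\le24\norm{\alpha-\psi'(\alpha)^\top\bar q}^2+6\eta^2.
\end{equation}
\end{lemma}
\begin{proof}
Let $\alpha=a/t$ and $e=\dot a-\dot t\alpha$. With $\psi$, $\phi$ and their derivatives evaluated at $\alpha$,
\begin{align*}
\partial_t\Psi&=t(2\psi-\psi'[\alpha]),&\ddot\Psi&=2\dot t^2\psi+2\dot t\,\psi'[e]+\psi''[e,e],\\
\dot\Phi&=\dot t\phi+\phi'[e],&\ddot\Phi&=\phi''[e,e]/t.
\end{align*}
All derivatives of $\psi$ and $\phi$ vanish when $\norm\alpha>2R$. In bounding these terms we may thus assume $\norm\alpha\le2R$, so that
$\norm e\le\norm{\dot a}+2R|\dot t|$. This gives $\norm{\partial_t\Psi}\le6C_0Rt$ and
$\norm{\ddot\Psi}\le C_0(17R\dot t^2+3\norm{\dot a}^2/R)$, which proves \eqref{eq:Psi} with $A=34C_0RB$.

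Next, view $\phi$ as a function of $\xi=\psi(\alpha)$. Let $\bar z$ and $\Sigma$ be the mean and covariance of the distribution
$(\phi_z^2)_z$ on $\calZ$. The gradient of $\log\phi_z$ in $\xi$ is $(z-\bar z)/\tau$, and its Hessian is $-2\Sigma/\tau^2$. As
$\norm\phi=1$, the first two derivatives of $\phi$ in $\xi$ have operator norms at most $2B/\tau$ and $6B^2/\tau^2$. The chain rule and
the bound $1/\tau\le m\log(3B/\eta)/\eta^2$ give \eqref{eq:Phi}.

For \eqref{eq:round}, the Gibbs variational principle shows that
\[\sum_z\phi_z^2\norm{z-\xi}^2\le\min_z\norm{z-\xi}^2+\tau\log|\calZ|\le2\norm{\xi-\bar q}^2+3\eta^2.\]
Hence the left side of \eqref{eq:round} is at most $6\norm{\xi-\bar q}^2+6\eta^2$. It remains to check that
$\norm{\xi-\bar q}\le2\norm{\alpha-\psi'(\alpha)^\top\bar q}$. If $\norm\alpha\le R$, the two vectors are equal. Otherwise the first has
norm at most $\frac{13}{12}\norm\alpha$, and the second has norm at least $\frac{11}{12}\norm\alpha$.
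\end{proof}

\subsection{A converse to localization}\label{ssec:encode}

Our loss has one block of variables for each partial transcript. A block at depth $l$ carries regularization $K^l$, as in phase $l$ of
localization, and the blocks above it determine the weight of its query. The gap between consecutive scales absorbs the nonconvexity that
this dependence creates.

\begin{proposition}\label{prop:encode}
Consider an analyst of depth $\Lambda$, width $m$ and range $B\ge1$, and let $\eta\in(0,1)$. There are $K\le(2mB/\eta)^{O(1)}$, a loss
$f:\R^d\times\calS\to\R$, and a randomized map from points $x\in\R^d$ to transcripts $z(x)$, such that the following hold. Every
$f(\cdot;s)$ is $\frac12$-strongly convex and $K^\Lambda$-smooth. For every distribution $\calP$ on $\calS$, the minimizer of $F$ has norm
at most $4B\sqrt\Lambda$, and for all $x$,
\[\Var[\nabla f(x;s)]\le2C_0^2V+2\Lambda\eta^2,\qquad
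\E[\err(z(x))]\le48\norm{\nabla F(x)}^2+54\Lambda\eta^2.\]
\end{proposition}
\begin{proof}
Let $K:=8AN/\eta$. The variable is $x=(x_v)_v$, with one block $x_v\in\R^m$ for each sequence $v$ of fewer than $\Lambda$ points of $\calZ$.
Write $vz$ for $v$ followed by $z$. Define recursively
\[a_v:=K^{|v|}x_v,\qquad t_\emptyset:=1,\qquad\alpha_v:=a_v/t_v,\qquad t_{vz}:=t_v\,\phi_z(\alpha_v)>0,\]
and let
\begin{equation}\label{eq:loss}
f(x;s):=\sum_v\Par{\frac{K^{|v|}}2\norm{x_v}^2-K^{-|v|}\inprod{\Psi(t_v,a_v)}{q_v(s)}}.
\end{equation}
This function is infinitely differentiable in $x$. To draw $z(x)$, start at the empty sequence and repeatedly move from $v$ to $vz$ with
probability $\phi_z(\alpha_v)^2$. This walk visits $v$ with probability $t_v^2$. In particular, $\sum_vt_v^2=\Lambda$.

\emph{Convexity and smoothness.} Fix $s$. For each $v$, we define a function $H_v$ of a scalar $t>0$ and of the blocks $a_{v'}$ with
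$v'\succeq v$, meaning that $v$ is a prefix of $v'$. Set $H_v=0$ if $|v|=\Lambda$, and otherwise
\[H_v(t,\cdot):=\inprod{\Psi(t,a_v)}{q_v(s)}+\frac1K\sum_{z\in\calZ}H_{vz}\big(\Phi_z(t,a_v),\cdot\big).\]
Then $f(x;s)=\sum_v\frac{K^{|v|}}2\norm{x_v}^2-H_\emptyset(1,\cdot)$. We claim that, at every point and along every line,
\begin{equation}\label{eq:ind}
|\partial_tH_v|\le At,\qquad|\ddot H_v|\le A\dot t^2+\frac12\sum_{v'\succeq v}K^{|v|-|v'|}\norm{\dot a_{v'}}^2.
\end{equation}
This is trivial for $|v|=\Lambda$. Suppose it holds for all $vz$. Then the vector $(\partial_tH_{vz})_z$, evaluated at $(\Phi_z)_z$, has norm
at most $A\norm\Phi=At$. By \eqref{eq:Psi} and \eqref{eq:Phi},
\[|\partial_tH_v|\le\frac A2t+\frac{At\sqrt N}K\le At.\]
The second derivative of $H_{vz}(\Phi_z,\cdot)$ is the Hessian form of $H_{vz}$ in the direction $(\dot\Phi_z,\dot a)$, plus
$\partial_tH_{vz}\cdot\ddot\Phi_z$. Summing over $z$ gives
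\[|\ddot H_v|\le\frac A2\dot t^2+\frac14\norm{\dot a_v}^2+\frac AK\Par{\norm{\dot\Phi}^2+t\norm{\ddot\Phi}}
+\frac12\sum_{v'\succeq v,\ v'\ne v}K^{|v|-|v'|}\norm{\dot a_{v'}}^2.\]
By \eqref{eq:Phi} and the choice of $K$, the third term is at most $\frac14(\dot t^2+\norm{\dot a_v}^2)$. This proves \eqref{eq:ind}.

Now apply \eqref{eq:ind} at $v=\emptyset$ with $\dot t=0$. Since $K^{-|v|}\norm{\dot a_v}^2=K^{|v|}\norm{\dot x_v}^2$, we obtain
\[\frac12\sum_vK^{|v|}\norm{\dot x_v}^2\le\nabla^2f(x;s)[\dot x,\dot x]\le\frac32\sum_vK^{|v|}\norm{\dot x_v}^2.\]
Thus $f(\cdot;s)$ is $\frac12$-strongly convex and $K^\Lambda$-smooth.

\emph{Gradients.} The weight $t_v$ does not depend on $x_v$, and $a_v$ enters $H_\emptyset$ only through the term $K^{-|v|}H_v(t_v,\cdot)$.
Therefore
\begin{equation}\label{eq:grad}
\nabla_{x_v}f(x;s)=a_v-\nabla_{a_v}H_v=t_v\Par{\alpha_v-\psi'(\alpha_v)^\top q_v(s)-e_v(x;s)},
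\end{equation}
where $t_ve_v=\frac1K\sum_z\partial_tH_{vz}\,\nabla_a\Phi_z$. By \eqref{eq:Phi} and \eqref{eq:ind}, $\norm{e_v}\le A\sqrt N/K\le\eta$.

At $x=0$, \eqref{eq:grad} gives $\norm{\nabla F(0)}\le2B\sqrt\Lambda$, and strong convexity then bounds the minimizer. At any $x$, the quantities
$t_v$ and $\alpha_v$ do not depend on $s$, so
\[\Var[\nabla f(x;s)]\le\sum_vt_v^2\Par{2C_0^2\Var[q_v(s)]+2\eta^2}\le2C_0^2V+2\Lambda\eta^2.\]
The last step uses that $\sum_vt_v^2\Var[q_v(s)]$ is the expected total variance along the walk. Finally, \eqref{eq:round} and the expectation of
\eqref{eq:grad} over $s$ give
\[\E[\err(z(x))]\le\sum_vt_v^2\Par{24\norm{\alpha_v-\psi'(\alpha_v)^\top\bar q_v}^2+6\eta^2}
\le48\norm{\nabla F(x)}^2+54\Lambda\eta^2.\qedhere\]
\end{proof}

\begin{corollary}\label{cor:base}
There are universal constants $G,C>0$ such that, for all integers $n,r\ge1$, there are a loss $f$ and a prior over distributions on a finite set
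with the following properties. Every $f(\cdot;s)$ is $\frac12$-strongly convex and $(2nr)^{Cn}$-smooth. Every distribution drawn from the prior has
$\norm{x^\star}\le(2nr)^C$ and gradient variance at most $C/r$ at every point. Every algorithm with $n$ samples satisfies
\[\Pr\big[\norm{\nabla F(\hat x)}>G\big]\ge\frac23.\]
\end{corollary}
\begin{proof}
Let $G=\gamma/21$. Apply Proposition~\ref{prop:encode} to the analyst of Proposition~\ref{prop:analyst}, choosing $\eta$ so that
$\Lambda\eta^2=G^2/r$. This gives every claim except the last. The loss does not depend on $\calP$, so running the algorithm and then drawing
$z(\hat x)$ is a mechanism. If $\norm{\nabla F(\hat x)}\le G$, then $z(\hat x)$ has conditional expected error at most $102G^2\le\gamma^2/4$. Its
error is then at most $\gamma^2$ with conditional probability at least $\frac34$. Proposition~\ref{prop:analyst} therefore gives
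$\frac34\Pr[\norm{\nabla F(\hat x)}\le G]\le\frac14$.
\end{proof}

\subsection{Sample complexity lower bound}\label{ssec:main}

Corollary~\ref{cor:base} handles low noise. To gain the factor $\sigma^2/\eps^2$ when the noise is high, we will make most samples uninformative.
This requires bounded gradients, which we obtain by one more comparison with a population proximal point.

\begin{lemma}\label{lem:lip}
Suppose Assumption~\ref{ass:main} holds with $\sigma\le G/6$, the set $\calS$ is finite, and every $f(\cdot;s)$ is $\beta$-smooth and
$\frac12$-strongly convex. Define
\[\tilde f(x;s):=\min_y\{f(y;s)+G\norm{x-y}\},\qquad\tilde F(x):=\E[\tilde f(x;s)].\]
Then every $\tilde f(\cdot;s)$ is convex, $G$-Lipschitz and $\beta$-smooth, and $\tilde F$ has a minimizer of norm at most $D+2G$. Moreover,
$\norm{\nabla F(x)}>G$ implies $\norm{\nabla\tilde F(x)}\ge G/2$.
\end{lemma}
\begin{proof}
The conjugate of $\tilde f(\cdot;s)$ is the conjugate of $f(\cdot;s)$ restricted to $\ball(G)$. It is $\frac1\beta$-strongly convex, which gives the
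claims about $\tilde f$.

Fix $x$ with $\norm{\nabla F(x)}>G$. The vector $\lambda(x-\prox^F_\lambda(x))$ is continuous in $\lambda$. It tends to $0$ as $\lambda\to0$ and to
$\nabla F(x)$ as $\lambda\to\infty$. Choose $\lambda$ so that its norm is $G$, and call this vector $\bar g$. For a sample $s$, let
$g=\lambda(x-\prox^{f(\cdot;s)}_\lambda(x))$ and $\delta=\norm{g-\bar g}$. Lemma~\ref{lem:prox} gives $\E\delta\le\sigma$.

Let $y$ attain the minimum defining $\tilde f(x;s)$, and put $\tilde g=\nabla\tilde f(x;s)=\nabla f(y;s)$. By optimality of $y$, we have
$x-y=\rho\tilde g$ for some $\rho\ge0$, with $\norm{\tilde g}=G$ if $\rho>0$. Monotonicity of $\nabla f(\cdot;s)$, between the points $y$ and
$x-g/\lambda$, gives $\inprod{\tilde g-g}{g/\lambda-\rho\tilde g}\ge0$. Rearranging,
\[\inprod{\tilde g}g\ge\frac{\norm g^2/\lambda+\rho G^2}{1/\lambda+\rho}\ge\min\{\norm g,G\}^2\ge G^2-2G\delta.\]
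Hence $\inprod{\tilde g}{\bar g}\ge G^2-3G\delta$. Taking expectations shows that $\norm{\nabla\tilde F(x)}\ge G-3\sigma\ge G/2$.

Finally, $\tilde F$ is coercive, so it has a minimizer. By the preceding paragraph, $\norm{\nabla F}\le G$ at that point. Strong convexity places it
within $2G$ of $x^\star$.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{thm:lower}
For all $\sigma,\eps>0$ and all $\kappa$ larger than a universal constant,
\[n^\star=\Omega\Par{\Par{1+\frac{\sigma^2}{\eps^2}}\cdot\frac{\log\kappa}{\log\log\kappa+\log(1+\eps/\sigma)}}.\]
\end{theorem}
\begin{proof}
In each of the two cases below we choose an integer $r$, and then set
\[n:=\Big\lfloor\frac{c\log\kappa}{\log(r\log\kappa)}\Big\rfloor\]
for a small universal constant $c$. The instances we construct have $\beta D/\eps\le(2nr)^{O(n)}$, which is at most $\kappa$ when $c$ is small enough.
A bound on average over the prior implies the same bound for some fixed distribution.

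\emph{Case $\sigma\le5\eps$.} Let $r=\lceil4C\eps^2/(G^2\sigma^2)\rceil$. If $n=0$, the claim follows from $n^\star\ge1$. Otherwise, multiply the loss of
Corollary~\ref{cor:base} by $2\eps/G$. Its gradient variance is then at most $\sigma^2$, and every algorithm with $n$ samples has
$\E\norm{\nabla F(\hat x)}\ge\frac23\cdot2\eps>\eps$. Thus $n^\star>n$, as required.

\emph{Case $\sigma>5\eps$.} Let $r=\lceil36C/G^2\rceil$. This is a universal constant, so $n\ge1$ for large $\kappa$. Apply Lemma~\ref{lem:lip} to the loss
of Corollary~\ref{cor:base}. Put $\pi=25\eps^2/\sigma^2<1$, and consider the random function that equals $\frac{5\eps}{G\pi}\tilde f(\cdot;s)$ with
probability $\pi$, and $0$ otherwise. Its population loss is $\frac{5\eps}G\tilde F$, and the second moment of its gradient is at most
$25\eps^2/\pi=\sigma^2$.

Consider an algorithm that receives at most $\frac n{6\pi}$ such functions. By Markov's inequality, more than $n$ of them are nonzero with probability at most
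$\frac16$. Outside this event, we can simulate the algorithm using $n$ samples from $\calP$. Corollary~\ref{cor:base} shows that its output satisfies
$\norm{\nabla F(\hat x)}>G$ with probability at least $\frac23-\frac16=\frac12$. By Lemma~\ref{lem:lip}, the gradient of $\frac{5\eps}G\tilde F$ at $\hat x$
then has norm at least $\frac{5\eps}2$. Its expected norm thus exceeds $\eps$, and we conclude that
\[n^\star>\frac n{6\pi}=\Omega\Par{\frac{\sigma^2}{\eps^2}\cdot\frac{\log\kappa}{\log\log\kappa}}.\qedhere\]
\end{proof}

When $\eps/\sigma\ge\log\kappa$, the denominator in Theorem~\ref{thm:lower} is $\Theta(\log(\eps/\sigma))$. Together with Theorem~\ref{thm:upper} and
$n^\star\ge1$, this establishes \eqref{eq:high} and \eqref{eq:low}.

\end{document}
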